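\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\eps{\varepsilon}
\def\gg{\mathbf{g}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}

\title{Sharp growth rates for the number of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the number of $\eps$-log canonical toric Fano varieties of any fixed dimension and class group rank as $\eps$ tends to zero. This is a sharp quantitative form of the finiteness theorem of Borisov and Borisov. For Fano simplices we also find, in every dimension, the growth exponents with respect to the Gorenstein index and to the largest local Gorenstein index.
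\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano polytope} is a lattice polytope $\Delta\subseteq\RR^d$ whose vertices are primitive and which has the origin as an interior point. The cones over its faces define a toric Fano variety $Z$. If $\Delta$ has $d+\rho$ vertices, then the class group of $Z$ has rank $\rho$. For simplicial $\Delta$ the variety is $\QQ$-factorial of Picard number $\rho$. The case $\rho=1$ is that of \emph{Fano simplices} and fake weighted projective spaces. For $0<\eps\le1$, the variety $Z$ is \emph{$\eps$-log canonical} ($\eps$-lc) exactly if the origin is the only interior lattice point of $\eps\Delta$. We count polytopes up to the action of ${\rm GL}(d,\ZZ)$.

By Borisov and Borisov \cite{BB}, there are finitely many $\eps$-lc toric Fano varieties in each dimension. Our main result says how many there are for each value of $\rho$. Denote by $T_{d,\rho}(\eps)$ the number of $d$-dimensional $\eps$-lc Fano polytopes with $d+\rho$ vertices, and set
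\[
 e(d,\rho)\ :=\ (2\rho+3)\,2^{d-1}-d-\rho-1 .
\]

\begin{theorem}\label{thm:eps}
Fix $d\ge2$ and $\rho\ge1$. For all sufficiently small $\eps>0$ the following hold, with implied constants depending only on $d$ and $\rho$.
\begin{enumerate}
\item If $\rho=1$, then $T_{d,1}(\eps)\asymp\eps^{-e(d,1)}\log(1/\eps)$.
\item If $\rho\ge2$, then $T_{d,\rho}(\eps)\asymp\eps^{-e(d,\rho)}$.
\end{enumerate}
The same estimates hold if only $\QQ$-factorial varieties are counted.
\end{theorem}

Explicit classifications are usually organized by the \emph{Gorenstein index}, the least $g\ge1$ for which $g\Delta^*$ is a lattice polytope. B\"auerle \cite{Bae} bounds the volume and multiplicity of Fano simplices sharply in terms of $d$ and $g$. He also computes the number $N_d(g)$ of $d$-dimensional Fano simplices of Gorenstein index $g$ for $d=2$, $g\le1000$, for $d=3$, $g\le30$, and for $d=4$, $g\le2$. The second result gives the growth law behind these tables.

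\begin{theorem}\label{thm:gor}
Fix $d\ge2$. As $g\to\infty$ we have $N_d(g)=g^{2^{d-2}+o(1)}$.
\end{theorem}

A third way to bound the singularities is by the \emph{local Gorenstein indices}, which are the lattice distances of the facets from the origin. Let $M_d(\ell)$ be the number of $d$-dimensional Fano simplices all of whose local Gorenstein indices are at most $\ell$.

\begin{theorem}\label{thm:loc}
Fix $d\ge2$. As $\ell\to\infty$ we have $M_d(\ell)=\ell^{2^{d-2}+d+o(1)}$.
\end{theorem}

The first values of the exponents are as follows.
\[
\begin{array}{l|ccccc}
 d&2&3&4&5&6\\ \hline
 \text{simplices, Gorenstein index}&1&2&4&8&16\\
 \text{simplices, largest local index}&3&5&8&13&22\\
 \eps\text{-lc},\ \rho=1&6&15&34&73&152\\
 \eps\text{-lc},\ \rho=2&9&22&49&104&215
\end{array}
\]

We now relate these statements to earlier work. Finiteness can be deduced from the volume bounds of Hensley \cite{He} and of Lagarias and Ziegler \cite{LZ}. The size of a \emph{single} $\eps$-lc toric Fano variety is by now well understood. Ambro \cite{Am} and Zou \cite{Zo} give sharp bounds for the $\alpha$-invariant and the degree, and Bie, Du and Yu \cite{BDY} show that the exponent in the degree bound persists without a torus action. How the \emph{number} of varieties depends on $\eps$ is noted as unclear by Moraga \cite{Mo}. The counts in the literature are computer classifications: see \cite{KKN,HHHS} for surfaces and \cite{Bae,Gh1,Gh2} for simplices of higher dimension. We know of no published determination of the growth rates above.

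Several ingredients are borrowed. Slicing along flat directions is a standard use of Khinchin's flatness theorem. Our lower bounds vary the Sylvester type constructions of \cite{LZ,Am,Bae}. The description of simplices by weights, unit fraction partitions and intermediate lattices goes back to \cite{Co,Ni,Bae}. Following the remainders of a partition and treating its last two terms by the divisor bound is the usual approach to counting Egyptian fractions, see \cite{BE,EP}. The number of unit fraction partitions of $g$ of a fixed length is not known to be $g^{o(1)}$. We avoid this problem by counting each partition together with its lattices.

\begin{remark}
Theorem \ref{thm:eps} gives the order of magnitude but no leading constant. Its constants depend on $\rho$, so it does not determine the total number of $\eps$-lc toric Fano varieties. Theorems \ref{thm:gor} and \ref{thm:loc} concern simplices only.
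\end{remark}

Sections \ref{sec:chains} and \ref{sec:lift} provide the upper and the lower bound for Theorem \ref{thm:eps}; the key step is Lemma \ref{lem:theta}. In Section \ref{sec:groups} we encode simplices by subgroups of a finite abelian group attached to a partition. Section \ref{sec:part} counts partitions with suitable weights. The three theorems are proved in Section \ref{sec:proofs}. Throughout, $n=d+\rho$ is the number of vertices, and constants implied by $\ll$ and $O(\cdot)$ depend only on $d$ and $n$.

\section{Chains of slices}\label{sec:chains}

We encode a polytope by a sequence of slices of the standard simplex and count such sequences. The result is Proposition \ref{prop:chains}. Fix a real number $q\ge1$ and let
\[
 \Sigma:=\{\beta\in\RR^n_{\ge0};\ \beta_1+\dots+\beta_n=1\}.
\]
We view $a\in\RR^n$ as the function $\beta\mapsto a\cdot\beta$ on $\Sigma$. For a sublattice $M\subseteq\ZZ^n$, let $S(M)\subseteq\Sigma$ be the common zero set of its elements.

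\begin{definition}
A \emph{$q$-chain} of length $k$ is a sequence of sublattices $0=M_0\subset\dots\subset M_k\subset\ZZ^n$ with $M_i=M_{i-1}+\ZZ a_i$, where $a_i$ takes both positive and negative values on $S(M_{i-1})$ and satisfies $|a_i|\le q$ there.
\end{definition}

\begin{lemma}\label{lem:flat}
There is a constant $\omega\ge1$, depending only on $d$, with the following property. Let $v_1,\dots,v_n\in\ZZ^d$ and suppose that the origin is an interior point of $K:=\eps\conv(v_1,\dots,v_n)$ and its only interior lattice point. Then the row lattice of the matrix $[v_1\ \dots\ v_n]$ is the last member of an $(\omega/\eps)$-chain of length $d$.
\end{lemma}

\begin{proof}
By the flatness theorem \cite{KL}, a convex body without interior lattice points has lattice width bounded in terms of its dimension. Applying it to a nontrivial coset of twice the lattice, we see that bodies of dimension at most $d$ whose only interior lattice point is the origin have width at most some $\omega$.

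We construct a basis $u_1,\dots,u_d$ of the dual lattice. Let $L_k$ be the common kernel of $u_1,\dots,u_k$. The origin is the only lattice point in the relative interior of $K\cap L_k$. So there is a primitive linear form on $\ZZ^d\cap L_k$ of absolute value at most $\omega$ on $K\cap L_k$, and it takes both signs there. Extend it to an integral form $u_{k+1}$ on $\ZZ^d$.

Put $a_i:=(u_i(v_1),\dots,u_i(v_n))$. The map $\beta\mapsto\eps\sum\beta_jv_j$ sends the common zero set of $a_1,\dots,a_k$ in $\Sigma$ onto $K\cap L_k$, and it pulls $u_i$ back to $\eps a_i$. Hence the $a_i$ define the required chain.
\end{proof}

Let $M$ be the last member of a $q$-chain of length $k<d$, and write $S=S(M)$ and $r=n-k\ge2$. Each step of the chain lowers the dimension of the slice by one, so $\dim S=r-1$. Restriction therefore identifies $\RR^n/M_\RR$ with the $r$-dimensional space of affine functions on $S$. We equip it with the supremum norm $\|\cdot\|$. A vertex of $S$ is determined by its support, so there are at most $2^n$ vertices. The \emph{denominator} $\den(\beta)$ of a vertex is the least positive integer with $\den(\beta)\beta\in\ZZ^n$. We attach three numbers to $M$:
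\begin{align*}
 \Theta(M)&:=\#\{f\in\ZZ^n/M;\ \|f\|\le q\},\\
 \tau(M)&:=\#(\ZZ^n/M)_{\rm tors},\\
 Q(M)&:=q\cdot\max\{\den(\beta);\ \beta\text{ a vertex of }S\}.
\end{align*}
Now let $M'=M+\ZZ a$ extend the chain, and put $S'=S(M')$. Let $\nu(a)$ be the largest integer such that $a|_S$ is $\nu(a)$ times the restriction of an integer vector. Let $h(a)$ be the smallest nonzero value of $|a|$ on a vertex of $S$. The numbers $\nu(a)$ and $h(a)$ depend only on $a|_S$, and $h(a)\le q$.

\begin{lemma}\label{lem:den}
We have $\tau(M')=\nu(a)\tau(M)$ and $Q(M')\le2Q(M)^2/\nu(a)$.
\end{lemma}

\begin{proof}
The first claim holds because the image of $a$ in $\ZZ^n/M$ modulo torsion is $\nu:=\nu(a)$ times a primitive vector.

Let $D=Q(M)/q$. For a vertex $\beta$ of $S$ put $b=\den(\beta)\beta$. Then $a\cdot b$ is a multiple of $\nu$ of absolute value at most $qD$. In particular $\nu\le qD$, so the vertices of $S$ have denominator at most $qD^2/\nu$. Any other vertex of $S'$ lies between vertices $\beta_+,\beta_-$ of $S$ with $a\cdot\beta_+>0>a\cdot\beta_-$. It is proportional to the nonnegative integer vector
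\[
 \frac{(a\cdot b_+)\,b_--(a\cdot b_-)\,b_+}{\nu},
\]
whose coordinate sum is at most $2qD^2/\nu$.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\Theta(M')\ll(q/h(a))^{r-2}\,\Theta(M)$.
\end{lemma}

\begin{proof}
Write $h=h(a)$ and choose a vertex $\gamma$ of $S$ with $|a(\gamma)|=h$. There is a second vertex $\gamma'$ with
\[
 a(\gamma')\ne0,\qquad |a(\gamma')-a(\gamma)|\ge\|a\|/2 .
\]
Indeed, if $h\le\|a\|/2$, take a vertex where $|a|$ is maximal. Otherwise take one where $a$ has the opposite sign.

Let $f\in\ZZ^n/M$ satisfy $|f|\le q$ on $S'$. The segment between two vertices $\beta_+,\beta_-$ of $S$ on opposite sides of $a=0$ meets $S'$. Evaluating $f$ at the intersection point gives
\[
 \left|\frac{f(\beta_+)}{a(\beta_+)}-\frac{f(\beta_-)}{a(\beta_-)}\right|
 \ \le\ \frac q{|a(\beta_+)|}+\frac q{|a(\beta_-)|}\ \le\ \frac{2q}h .
\]
So the values of $f/a$ at any two vertices with $a\neq0$ differ by at most $4q/h$. Subtracting an integer multiple of $a$ does not change the class of $f$ modulo $M'$, and it lets us assume $0\le f(\gamma')/a(\gamma')<1$. Then $|f/a|\le5q/h$ at all vertices with $a\ne0$. The remaining vertices lie in $S'$. Consequently
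\[
 |f(\gamma)|\le5q,\qquad|f(\gamma')|\le q,\qquad\|f\|\le5q^2/h .
\]

Write $f|_S=f_1+f_2$, where $f_1$ lies in the plane spanned by $1$ and $a$, and $f_2$ lies in the $(r-2)$-dimensional space of functions vanishing at $\gamma$ and $\gamma'$. Explicitly,
\[
 f_1=f(\gamma)+\big(f(\gamma')-f(\gamma)\big)\frac{a-a(\gamma)}{a(\gamma')-a(\gamma)} .
\]
Thus $\|f_1\|\le29q$ and $\|f_2\|\le34q^2/h$. The possible $f_1$ are covered by $O(1)$ balls of radius $q/4$, and the possible $f_2$ by $O((q/h)^{r-2})$ such balls. Hence all $f|_S$ lie in $O((q/h)^{r-2})$ balls of radius $q/2$. Taking differences shows that at most $\Theta(M)$ elements of $\ZZ^n/M$ restrict into one such ball.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose $r\ge3$ and write $Q=Q(M)$. Summing over the restrictions $a|_S$ of all vectors $a$ that extend the chain, we have
\[
 \sum(q/h(a))^{r-2}\ \ll\
 \begin{cases}Q^{2r-3}\log(2Q),&r=3,\\ Q^{2r-3},&r\ge4.\end{cases}
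\]
\end{lemma}

\begin{proof}
At any vertex of $S$ there are at most $2Q+1$ possible values of $a$. Fix a vertex $\gamma$ at which $h(a)$ is attained, and fix the integer $j=\den(\gamma)h(a)$. Then $1\le j\le Q$ and $q/h(a)\le Q/j$. The function $a|_S$ is determined by its sign at $\gamma$ and its values at $r-1$ further vertices. So the sum is $\ll Q^{r-1}\sum_{j\le Q}(Q/j)^{r-2}$.
\end{proof}

\begin{proposition}\label{prop:chains}
The number of $q$-chains of length $d$ in $\ZZ^{d+\rho}$ is $\ll q^{e(d,1)}\log(2q)$ if $\rho=1$, and $\ll q^{e(d,\rho)}$ if $\rho\ge2$.
\end{proposition}

\begin{proof}
Consider a chain of length $d-s$ with last member $M$, where $s\ge1$. Here $r=\rho+s$. Let $F_s(M)$ be the number of its extensions to length $d$. Define
\[
 b_1:=0,\qquad b_s:=2b_{s-1}+2(\rho+s)-3 .
\]
Then $b_s=(2\rho+3)2^{s-1}-2s-2\rho-1$ and $b_s\ge s-1$. We claim
\begin{equation}\label{eq:ind}
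 F_s(M)\ \ll\ \Theta(M)\,\tau(M)^{s-1}\,Q(M)^{b_s}\,\lambda_s(M),
\end{equation}
where $\lambda_s(M)=\log(2Q(M))$ if $\rho=1$ and $s\ge2$, and $\lambda_s(M)=1$ otherwise.

For $s=1$ this is the definition of $\Theta$. Let $s\ge2$, and abbreviate the invariants of $M$ by $\Theta,\tau,Q$. Each restriction $a|_S$ comes from $\tau$ classes in $\ZZ^n/M$. The induction hypothesis and Lemmas \ref{lem:den} and \ref{lem:theta} give
\[
 F_s(M)\ \ll\ \tau\sum_{a|_S}\Theta\Big(\frac q{h(a)}\Big)^{r-2}\big(\nu(a)\tau\big)^{s-2}\Big(\frac{Q^2}{\nu(a)}\Big)^{b_{s-1}}\lambda_{s-1}(M).
\]
The total exponent of $\nu(a)$ is $s-2-b_{s-1}\le0$, so this factor can be dropped. Lemma \ref{lem:sum} now yields \eqref{eq:ind}, since $r=3$ occurs only for $\rho=1$ and $s=2$.

Finally $\Theta(0)\le(2q+1)^n$, $\tau(0)=1$ and $Q(0)=q$. As $n+b_d=e(d,\rho)$, the proposition follows.
\end{proof}

\section{Lifting Fano polytopes}\label{sec:lift}

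We construct many polygons and then raise the dimension one step at a time. The outcome is Proposition \ref{prop:lower}. In this section $q$ is a real number that is large in terms of $d$ and $n$.

\begin{definition}
Put $c_d:=2\cdot4^{-d}$. A $d$-dimensional Fano polytope $\Delta$ is \emph{$q$-good} if the following hold.
\begin{enumerate}
\item[(G1)] The origin is the only interior lattice point of $\Delta/q$.
\item[(G2)] Any $d+1$ vertices are affinely independent.
\item[(G3)] Every nonzero integral linear form has absolute value at least $c_dq$ at some vertex.
\end{enumerate}
Let $R_{d,\rho}(q)$ be the number of $q$-good polytopes with $d+\rho$ vertices.
\end{definition}

Good polytopes are simplicial and $(1/q)$-lc. It is enough to count polytopes with ordered vertices, since this changes the count by a factor of at most $n!$.

\begin{lemma}\label{lem:polygons}
We have $R_{2,1}(q)\gg q^6\log q$, and $R_{2,\rho}(q)\gg q^{3\rho+3}$ for $\rho\ge2$.
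\end{lemma}

\begin{proof}
Consider primitive vectors $v_1=(H,z)$ and $v_j=(-X_j,Y_j)$ for $2\le j\le n$. Put $D_j:=\det(v_1,v_j)=HY_j+zX_j$, and require
\[
 0\le z<H\le\frac q4,\qquad\frac q2\le X_j\le q,\qquad|D_j|\le\frac{q^2}2,\qquad D_2\ge\frac{q^2}4,\qquad D_3<0 .
\]
Let $\Delta$ be their convex hull. The first coordinate lies in $[-1,1]$ on $\Delta/q$, so it vanishes at all interior lattice points. The slice of $\Delta/q$ with the vertical axis is spanned by the numbers $D_j/(q(X_j+H))$. These lie in $(-1,1)$ and take both signs. So the origin is an interior point and (G1) holds.

For an integral form $u=(a,b)$ we have $bD_2=Hu(v_2)+X_2u(v_1)$. If $|u|<q/8$ on $\Delta$, this forces $b=0$, and then $a=0$. This is (G3). If $|u|\le q$ on $\Delta$, it forces $|b|\le8$, which leaves $O(1)$ possibilities for $u$. Hence an isomorphism class of ordered polygons determines the first coordinate up to $O(1)$ choices. The second coordinate is then fixed by $D_2>0$ and $0\le z<H$. So each class occurs $O(1)$ times.

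Let $X$ run through an interval of length $\gg q$ in $[q/2,q]$. For each $X$ let $Y$ run through an interval of length $I\ge q$. The number of coprime pairs is at least $\sum_X\varphi(X)\lfloor I/X\rfloor\gg qI$.

For $n=3$ we may take $I=q^2/(4H)$ for both $v_2$ and $v_3$. The number of triangles is therefore
\[
 \gg\ \sum_{H\le q/4}\varphi(H)\,(q^3/H)^2\ \gg\ q^6\log q .
\]
For $n\ge4$ take $v_1=(1,0)$. Fix distinct numbers $y_2,\dots,y_n\in(-1/2,1/2)$ with $y_2>1/4$ and $y_3<0$, none equal to zero. The points $(y_j^2-3/4,\,y_j)$ and the origin are the vertices of a polygon. This remains true after a small perturbation. So we may let $(-X_j/q,Y_j/q^2)$ vary in a fixed small square around the $j$-th point, and all of $v_1,\dots,v_n$ are vertices of $\Delta$. This gives $\gg q^{3(n-1)}$ choices. In both cases (G2) is clear.
\end{proof}

\begin{lemma}\label{lem:lift}
For $d\ge3$ we have $R_{d,\rho}(q)\gg q^{d+\rho-1}R_{d-1,\rho}(q^2/2)$.
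\end{lemma}

\begin{proof}
Fix one representative of each class of $(q^2/2)$-good polytopes in $\RR^{d-1}$ with $n-1$ ordered vertices. For such a representative $W=\conv(w_2,\dots,w_n)$ and integers $X_j\in[q/2,q]$, let $\Delta$ be the convex hull of
\[
 v_1=(1,0),\qquad v_j=(-X_j,w_j),\quad j=2,\dots,n .
\]
These vectors are primitive. The first is a vertex by its first coordinate. The others are vertices because they project to the vertices of $W$, while $v_1$ projects to an interior point.

We check (G1). Interior lattice points of $\Delta/q$ have first coordinate zero. The corresponding slice is the convex hull of the points $w_j/(q(X_j+1))$. It has the origin in its interior and is contained in $W/(q^2/2)$. So (G1) follows from (G1) for $W$.

We check (G3). Suppose the form $(a,u)$ has absolute value less than $c_dq$ on $\Delta$. Then $|a|<c_dq$ and $|u(w_j)|<2c_dq^2=c_{d-1}q^2/2$ for all $j$. Thus $u=0$, and then $a=0$.

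For (G2), note that any $d$ of the points $v_2,\dots,v_n$ span a hyperplane which is the graph of an affine function on $\RR^{d-1}$. That a further vertex lies on it is a nontrivial affine equation in the $X_j$. Hence (G2) fails for only $O(q^{n-2})$ of the $\gg q^{n-1}$ choices.

Suppose that the data $(W,X)$ and $(W',X')$ give isomorphic ordered polytopes. Passing to the quotient by $v_1$ shows that $W=W'$ and that the induced map on $\ZZ^{d-1}$ is the identity. So $X'_j-X_j=u(w_j)$ for an integral form $u$. Since $q/2<c_{d-1}q^2/2$, condition (G3) for $W$ gives $u=0$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $R_{d,1}(q)\gg q^{e(d,1)}\log q$, and $R_{d,\rho}(q)\gg q^{e(d,\rho)}$ for $\rho\ge2$.
\end{proposition}

\begin{proof}
Combine Lemmas \ref{lem:polygons} and \ref{lem:lift} with the identities $e(2,\rho)=3\rho+3$ and $e(d,\rho)=d+\rho-1+2e(d-1,\rho)$.
\end{proof}

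\section{Simplices, partitions and finite abelian groups}\label{sec:groups}

From now on $n=d+1$. We attach a finite abelian group to a partition of one and determine its structure in Lemma \ref{lem:ranks}. Let $\gg=(g_1,\dots,g_n)$ and $A=(\alpha_1,\dots,\alpha_n)$ be tuples of positive integers with $\sum g_i/\alpha_i=1$. If all $g_i$ equal $g$, then $A$ is a \emph{unit fraction partition} of $g$ in the sense of \cite{Bae}. Set
\[
 N:=\Big\{y\in\ZZ^n;\ \sum\frac{y_i}{\alpha_i}=0\Big\},\qquad v_i:=\alpha_ie_i-\gg\in N,\qquad G=G(\gg,A):=N/\langle v_1,\dots,v_n\rangle .
\]
The $v_i$ span a $d$-simplex in which the origin has barycentric coordinates $g_i/\alpha_i$. For a subgroup $H\subseteq G$, let $\Delta(H)$ be this simplex, regarded as a lattice simplex for the preimage $N_H\subseteq N$ of $H$. Its $i$-th facet is given by $y_i=-g_i$, so its $i$-th local Gorenstein index divides $g_i$. Distinct subgroups give non-isomorphic ordered simplices, because a linear map fixing all vertices is the identity.

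\begin{lemma}\label{lem:encode}
Let $\Delta$ be a Fano simplex whose $i$-th local Gorenstein index divides $g_i$ for all $i$. Then $\Delta\cong\Delta(H)$ for some $A$ and some $H\subseteq G(\gg,A)$. If the $g_i$ are equal to the local indices, then $\alpha_i$ divides $\lcm(\alpha_j;\ j\ne i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the barycentric coordinates of the origin. Let $u_i$ be the linear form that equals $-1$ on the $i$-th facet. Its value at the opposite vertex is $1/\beta_i-1$, and $\sum\beta_iu_i=0$. As $g_iu_i$ is integral, $\alpha_i:=g_i/\beta_i$ is an integer. The map $(g_1u_1,\dots,g_nu_n)$ embeds the lattice of $\Delta$ into $N$ and sends the vertices to the $v_i$. If $g_iu_i$ is primitive, then some $y\in N$ has $y_i=1$. This gives the divisibility.
\end{proof}

For a prime $p$ and $j\ge1$ put
\[
 k(p^j):=\#\{i;\ p^j\mid\alpha_i\},\qquad r(p^j):=\dim_{\mathbb F_p}p^{j-1}G/p^jG .
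\]
So $r(p^j)$ is the number of invariant factors of $G$ divisible by $p^j$. It vanishes if $k(p^j)=0$. We call $p^j$ \emph{full} if $r(p^j)=k(p^j)-1$.

\begin{lemma}\label{lem:ranks}
Suppose $k(p^j)\ge1$. Then the following hold.
\begin{enumerate}
\item Either $p^j$ is full, or $r(p^j)=k(p^j)-2$.
\item If $p^j$ divides all $g_i$, then $p^j$ is full.
\item If $p^j\mid\alpha_i$, then at most $\ord_p(g_i)$ of the powers $p,\dots,p^j$ are full.
\end{enumerate}
In particular, if all $g_i$ equal $g$, then $p^j$ is full exactly if it divides $g$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus\ZZ/\alpha_i\ZZ$, and let $E_0$ be the kernel of the map $E\to\QQ/\ZZ$ given by $y\mapsto\sum y_i/\alpha_i$. Reduction of coordinates induces an isomorphism $G\cong E_0/C$, where $C$ is generated by the class of $\gg$.

We pass to $p$-parts. Then $E_0$ is a complement in $E$ to a summand $\ZZ/\alpha_i\ZZ$ of maximal order. So $p^{j-1}E_0/p^jE_0$ has dimension $k(p^j)-1$, and $E_0\cap p^jE=p^jE_0$. Dividing by the cyclic group $C$ lowers this dimension by one if $C$ has an element of height $j-1$, that is, an element of $p^{j-1}E\setminus p^jE$. Otherwise it leaves the dimension unchanged. This proves (i) and (ii).

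In the situation of (iii), the elements $p^s\gg$ with $0\le s<j-\ord_p(g_i)$ have height at most $j-1$, as their $i$-th coordinate shows. Their heights increase strictly with $s$. So at least $j-\ord_p(g_i)$ of the powers $p,\dots,p^j$ are not full.
\end{proof}

\begin{lemma}\label{lem:subgroups}
Let $\sigma_0$ be the divisor function. The number of subgroups of $G$ is at most
\[
 \sigma_0(|G|)^{3d}\prod_{p,\,j}p^{\lfloor r(p^j)^2/4\rfloor}.
\]
\end{lemma}

\begin{proof}
Fix a prime $p$ dividing $|G|$ and write $r_j=r(p^j)$. By Birkhoff's formula \cite{Bu}, the number of $p$-subgroups having $\mu_j$ invariant factors divisible by $p^j$, for each $j$, is
\[
 \prod_{j\ge1}p^{\mu_{j+1}(r_j-\mu_j)}\genfrac[]{0pt}{}{r_j-\mu_{j+1}}{\mu_j-\mu_{j+1}}_p .
\]
A Gaussian binomial coefficient is at most four times its leading term, and at most $d$ of those above differ from one. So the product is at most $4^dp^{\sum\mu_j(r_j-\mu_j)}$. There are at most $(\ord_p|G|+1)^d$ sequences $(\mu_j)$, and $\mu_j(r_j-\mu_j)\le\lfloor r_j^2/4\rfloor$.
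\end{proof}

\section{Weighted counts of partitions}\label{sec:part}

We count partitions with a weight modelled on Lemma \ref{lem:subgroups}. The main statements are Propositions \ref{prop:unit} and \ref{prop:num}. Put $m:=d-2$, so that $n=m+3$. Given positive integers $L_0$ and $\ell$, we consider solutions in positive integers of
\begin{equation}\label{eq:part}
 \frac1{L_0}=\frac{c_1}{\alpha_1}+\dots+\frac{c_n}{\alpha_n},\qquad c_i\le\ell,\qquad\frac{c_1}{\alpha_1}\ge\dots\ge\frac{c_n}{\alpha_n}.
\end{equation}
We write $X\preceq Y$ if for each $\eta>0$ we have $X\le C(L_0\ell)^\eta Y$, with $C$ depending only on $d$ and $\eta$. Set
\[
 L_i:=\lcm(L_0,\alpha_1,\dots,\alpha_i),\qquad h_i:=\gcd(\alpha_i,L_{i-1}),\qquad\frac{f_i}{L_i}:=\frac1{L_0}-\sum_{j\le i}\frac{c_j}{\alpha_j}.
\]
Then $f_0=1$, and $f_i$ is a positive integer for $i<n$. The ordering gives $\alpha_i\le n\ell L_{i-1}/f_{i-1}$. We obtain
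\begin{equation}\label{eq:rec}
 h_if_i=f_{i-1}\alpha_i-c_iL_{i-1},\qquad L_i\le\frac{n\ell L_{i-1}^2}{f_{i-1}h_i}.
\end{equation}
Thus all these integers are $\ll(L_0\ell)^{O(1)}$. For integers of this size, the number of divisors is $\preceq1$, and so is the sum of all their reciprocals. We use both facts freely. In particular, once the preceding terms, $c_i$ and $f_i$ are fixed, there are $\preceq1$ choices for $\alpha_i$, because $h_i$ divides $L_{i-1}$.

The last three terms are treated together. Put
\[
 h:=\gcd(L_m,\alpha_{m+1},\alpha_{m+2},\alpha_{m+3}),\qquad L^*:=L_m/h,\qquad a:=\alpha_{m+1}/h .
\]
The term $c_{m+1}/\alpha_{m+1}$ is at least a third of $f_m/L_m$. Hence
\begin{equation}\label{eq:a}
 a\le3\ell L^*/f_m .
\end{equation}

\begin{definition}
Let $z(p^j)$ be the number of entries of $(L_0,\alpha_1,\dots,\alpha_n)$ divisible by $p^j$, and let $w(z):=\lfloor\max(z-2,0)^2/4\rfloor$. The \emph{weight} of a solution of \eqref{eq:part} is
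\[
 W:=\prod_{p,\,j}p^{w(z(p^j))}.
\]
\end{definition}

\begin{lemma}\label{lem:weight}
We have $W\ll L_0^{2^m}\ell^{2^m-1}/(L^*f_1\cdots f_{m-1})$, where an empty product is one.
\end{lemma}

\begin{proof}
Put $\kappa_i:=\lceil(m+2-i)/2\rceil$ for $1\le i\le m$. We first show that $W$ divides $h\prod_{i\le m}h_i^{\kappa_i}$, by comparing the contributions of each prime power $p^j$.

Let $u$ be the number of entries of $(L_0,\alpha_1,\dots,\alpha_m)$ divisible by $p^j$. If $u=0$, then $z(p^j)\le3$ and the contribution to $W$ is trivial. Otherwise $p^j$ divides exactly $u-1$ of the numbers $h_1,\dots,h_m$. The corresponding $\kappa_i$ add up to at least
\[
 \sum_{t=2}^u\lceil t/2\rceil\ =\ w(u+3)-1 .
\]
If $p^j\mid h$, then $z(p^j)=u+3$, and $h$ supplies the missing factor $p$. If not, then $z(p^j)\le u+2$, and $w(u+2)\le w(u+3)-1$. This proves the divisibility.

Iterating the inequality in \eqref{eq:rec} gives
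\[
 L_m\prod_{i=1}^m(f_{i-1}h_i)^{2^{m-i}}\ \le\ (n\ell)^{2^m-1}L_0^{2^m}.
\]
Since $\kappa_i\le2^{m-i}$ and $h=L_m/L^*$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:unit}
Let $L_0=g$ and $\ell=1$. The sum of $W$ over all solutions of \eqref{eq:part} is $\preceq g^{2^m}$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:weight} and \eqref{eq:a} give $W\ll g^{2^m}/(f_1\cdots f_m\,a)$. Fix $f_1,\dots,f_m$ and $a$. There are $\preceq1$ choices for $\alpha_1,\dots,\alpha_m$, for the divisor $h$ of $L_m$, and hence for $\alpha_{m+1}=ha$. With $f=f_{m+1}$ and $L=L_{m+1}$, the last two denominators satisfy
\[
 (f\alpha_{n-1}-L)(f\alpha_n-L)=L^2 .
\]
This again leaves $\preceq1$ choices. It remains to sum over $f_1,\dots,f_m$ and $a$.
\end{proof}

\begin{proposition}\label{prop:num}
Let $L_0=1$. Fix $c_1,\dots,c_{m+1}\le\ell$ and denote their product by $\Pi$. Consider the solutions of \eqref{eq:part} with these first numerators in which each $\alpha_i$ divides the least common multiple of the other denominators. Summing over them, we have
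\[
 \sum W\cdot\gcd(c_{n-1},c_n,\Pi)\ \preceq\ \ell^{2^m+1}.
\]
\end{proposition}

\begin{proof}
We begin by fixing $\alpha_1,\dots,\alpha_{m+1}$ and $h$. Put
\[
 F:=f_ma-c_{m+1}L^*>0,\qquad F':=F/\gcd(F,L^*a).
\]
Write $\alpha_{n-1}=hDb$ and $\alpha_n=hDb'$ with $b,b'$ coprime. The divisibility assumption implies that $b$ and $b'$ divide $L_{m+1}$, so there are $\preceq1$ choices for them. Equation \eqref{eq:part} becomes
\[
 (c_{n-1}b'+c_nb)\,L^*a=FDbb' .
\]
So $D$ is determined by the other data, and $F'$ divides $c_{n-1}b'+c_nb$.

Let $\delta\le\ell$ be a divisor of $\Pi$. The pairs $(c_{n-1},c_n)\in\delta\ZZ^2$ satisfying the last congruence form a lattice of determinant at least $\delta F'$. Its nonzero vectors have length at least $\delta$. It therefore has $\ll\ell^2/(\delta F')+\ell/\delta$ points in $[1,\ell]^2$. Multiplying by $\delta$ and summing over $\delta$, we find that the sum of $\gcd(c_{n-1},c_n,\Pi)$ over the last two terms is $\preceq\ell^2/F'+\ell$.

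Now apply Lemma \ref{lem:weight}. Summing $1/(f_1\cdots f_{m-1})$ over $\alpha_1,\dots,\alpha_{m-1}$ costs a factor $\preceq1$. So we fix these denominators, and it suffices to show
\begin{equation}\label{eq:last}
 \sum_{\alpha_m,\,h,\,a}\frac1{L^*}\Big(\frac{\ell^2}{F'}+\ell\Big)\ \preceq\ \ell^2 .
\end{equation}
If $m=0$, there is no sum over $\alpha_m$, and $f_m=h=L^*=1$.

We treat the second summand. Given $f_m$, there are $\preceq1$ choices for $\alpha_m$ and $h$. By \eqref{eq:a} there are then at most $3\ell L^*/f_m$ choices for $a$. The contribution is $\preceq\sum_{f_m}\ell^2/f_m\preceq\ell^2$.

For the first summand we fix $L^*$ and $F'$ instead. Since $\gcd(F,a)$ divides $c_{m+1}L^*$, the number $F/F'$ divides $c_{m+1}(L^*)^2$. So there are $\preceq1$ choices for $F$. The equation $f_ma=F+c_{m+1}L^*$ leaves $\preceq1$ choices for $f_m$ and $a$, hence for $\alpha_m$ and $h=L_m/L^*$. The contribution is $\preceq\ell^2\sum1/(L^*F')\preceq\ell^2$. This proves \eqref{eq:last}.
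\end{proof}

\section{Proofs of Theorems \ref{thm:eps} -- \ref{thm:loc}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
A lattice polytope is determined up to isomorphism by the row lattice of its vertex matrix. So Lemma \ref{lem:flat} bounds $T_{d,\rho}(\eps)$ by the number of $(\omega/\eps)$-chains of length $d$, and Proposition \ref{prop:chains} gives the upper bounds. The $(1/\eps)$-good polytopes are simplicial and $\eps$-lc, so Proposition \ref{prop:lower} gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gor}]
We prove the upper bound. By Lemma \ref{lem:encode}, every Fano simplex of Gorenstein index $g$ is of the form $\Delta(H)$ for $\gg=(g,\dots,g)$ and an ordered unit fraction partition $A$ of $g$. Take $L_0=g$ and $\ell=1$ in Section \ref{sec:part}. Lemma \ref{lem:ranks} shows that $r(p^j)=z(p^j)-2$ whenever $r(p^j)>0$. By Lemma \ref{lem:subgroups}, the group $G$ has $\preceq W$ subgroups. Proposition \ref{prop:unit} yields $N_d(g)\preceq g^{2^{d-2}}$.

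We prove the lower bound. Define $t_1:=g$, $s_i:=t_i+1$ and $t_{i+1}:=t_is_i$. The numbers $g,s_1,\dots,s_{d-2}$ are pairwise coprime, and their product is $t:=t_{d-1}\ge g^{2^{d-2}}$. The tuple
\[
 A:=(s_1,\dots,s_{d-2},\,2t,\,3t,\,6t)
\]
is a unit fraction partition of $g$. Let $p^e$ be the exact power of a prime $p$ dividing $t$. Then $z(p^e)\ge4$, so $G$ contains a copy of $(\ZZ/p^e\ZZ)^2$. In it we choose a cyclic subgroup $H_p$ of order $p^e$, and we let $H$ be the product of the $H_p$. The copy has $p+1$ subgroups of order $p$, and each of them lies in $p^{e-1}$ possible groups $H_p$.

We have to ensure that the vertices of $\Delta(H)$ are primitive. The vector $v_i/p$ lies in $N$ only if $p\mid g$ and $i\ge d-1$. Suppose this is the case. The linear relations among the vertices are the multiples of
\[
 (6t/s_1,\dots,6t/s_{d-2},\,3,\,2,\,1).
\]
Since any two of the last three entries are coprime, $v_i/p$ is not an integral combination of the vertices. So its class in $G$ has order $p$. Thus at most three of the $p+1$ subgroups of order $p$ have to be avoided. For $p=2$ there are at most two, since the relation shows that $v_{d-1}/2$ and $v_{d+1}/2$ have the same class. This leaves at least $p^e/3$ choices for $H_p$ if $p\mid g$, and at least $p^e$ otherwise. Altogether we obtain at least $t/\sigma_0(g)^2$ ordered Fano simplices.

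Their Gorenstein index divides $g$. Suppose it divides $g'=g/p$ for a prime $p$. Then $N_H\subseteq pN$. So $A/p$ is an integral unit fraction partition of $g'$, and $H$ embeds into the group $G'$ of $A/p$. For $d\ge3$ this is impossible, as $p\nmid s_1$. For $d=2$ we have $A/p=(2g',3g',6g')$, and $p^e$ divides at most two of the numbers $g',2g',3g',6g'$. By Lemma \ref{lem:ranks}, $G'$ has no element of order $p^e$, whereas $H$ does. So the index equals $g$, and $N_d(g)\ge t/(n!\,\sigma_0(g)^2)\ge g^{2^{d-2}-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
We prove the upper bound. Apply Lemma \ref{lem:encode} with $g_i\le\ell$ the local Gorenstein indices. After ordering, we obtain a solution of \eqref{eq:part} with $L_0=1$ and $c_i=g_i$. It satisfies the divisibility assumption of Proposition \ref{prop:num}, and $z=k$. For a full power with $k=k(p^j)$ we have
\[
 \lfloor r(p^j)^2/4\rfloor-w(k)=\lfloor(k-1)/2\rfloor\le\max(k-2,0).
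\]
By Lemmas \ref{lem:ranks} and \ref{lem:subgroups}, the group $G$ therefore has $\preceq WU$ subgroups, where $U$ is the product of $p^{k(p^j)-2}$ over the full powers with $k(p^j)\ge3$. We claim
\begin{equation}\label{eq:U}
 U\ \le\ \gcd(g_{n-1},g_n,\,g_1\cdots g_{n-2})\prod_{i=2}^{n-2}\gcd(g_i,\,g_1\cdots g_{i-1}).
\end{equation}

Consider a full power $p^j$ for which $J=\{i;\ p^j\mid\alpha_i\}$ has at least three elements. Charge one factor $p$ to the $i$-th term of the product for every $i\in J$ with $\min J<i\le n-2$. If $J$ contains both $n-1$ and $n$, also charge one factor $p$ to the term in front. These are at least $|J|-2$ charges.

Now fix $p$ and one of the terms, and let $p^j$ be the highest power that charges it. By Lemma \ref{lem:ranks}(iii), the number of charges to this term is at most $\ord_p(g_i)$ for every $i$ in the set $J$ of $p^j$. That set contains the index $i$ of the term, respectively $n-1$ and $n$, and also a smaller index. So the term is divisible by the power of $p$ charged to it. This proves \eqref{eq:U}.

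For fixed $g_1,\dots,g_{n-2}$, Proposition \ref{prop:num} bounds the sum of $W$ times the first term of \eqref{eq:U} by $\preceq\ell^{2^m+1}$. We then sum over $g_{n-2},\dots,g_1$ in turn, using $\sum_{x\le\ell}\gcd(x,P)\le\ell\,\sigma_0(P)$. The result is
\[
 M_d(\ell)\ \preceq\ \ell^{2^m+1}\cdot\ell^{m+1}\ =\ \ell^{2^{d-2}+d}.
\]

We prove the lower bound. Choose integers $g_1,\dots,g_n\in[\ell/2,\ell]$ such that the last three are pairwise coprime. There are $\gg\ell^{d+1}$ such choices. Starting from $L_0=1$, put
\[
 \alpha_i:=g_iL_{i-1}+1,\qquad L_i:=L_{i-1}\alpha_i\qquad(1\le i\le m).
\]
Let the last three $\alpha_i$ all equal $(g_{n-2}+g_{n-1}+g_n)L_m$. Since $1/L_{i-1}-g_i/\alpha_i=1/L_i$, we have $\sum g_i/\alpha_i=1$. Moreover $L_m\gg\ell^{2^m-1}$.

Each $v_i$ has two coprime coordinates. So every $\Delta(H)$ is a Fano simplex, with local indices at most $\ell$. Every prime power dividing $L_m$ divides at least four of the $\alpha_i$. By Lemma \ref{lem:ranks}, the group $G$ contains $(\ZZ/L_m\ZZ)^2$, and thus it has at least $L_m$ subgroups.

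Finally, $\gg$ can be recovered from the barycentric coordinates $g_i/\alpha_i$. The first $m$ of these fractions are reduced, and the last three are proportional to the coprime triple $(g_{n-2},g_{n-1},g_n)$. So we have found $\gg\ell^{d+1}\cdot\ell^{2^m-1}=\ell^{2^{d-2}+d}$ non-isomorphic ordered simplices.
\end{proof}

\end{document}
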